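\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\sig}{\mathcal{L}}
\newcommand{\lif}{\leftarrow}
\newcommand{\lthen}{\rightarrow}
\newcommand{\liff}{\leftrightarrow}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\Gthree}{\mathrm{G}_3}
\newcommand{\setcomp}[1]{\widetilde{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof of the Intuitionistic\\ Characterization of Answer Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Osorio, Navarro and Arrazola showed that a set of atoms $M$ is an answer set of
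a program with nested expressions exactly when the program, extended with the
negations of the atoms outside $M$ and the double negations of the atoms in
$M$, is consistent and proves $M$ intuitionistically. We prove this theorem
from the definitions, in about one page. The idea is to assume as many atoms of
$M$ as possible without proving the conjunction $\bigwedge M$. Every formula
then becomes equivalent to $\bot$, $\bigwedge M$ or $\top$, and this gives a
3-valued model of the program. The proof uses no program transformation, no
Kripke model and no completeness theorem. It also yields, with no extra work,
the known extensions to arbitrary propositional theories and to all proper
intermediate logics.
\end{abstract}

\section{Introduction}

In Answer Set Programming (ASP) the meaning of a program is defined by a
reduct and a minimality test. The definition does not mention proofs, yet
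answer sets can be described by provability in a monotonic logic.
\citet{Pea99} found such a description for disjunctive programs.
\citet{ONA04} extended it to augmented programs, whose heads and bodies are
arbitrary nested expressions. Informally, their main theorem says:
\begin{quote}\it
A set of atoms is an answer set when, and only when, it is consistent to
suppose that its atoms are not false and that all other atoms are false, and
these suppositions let the program prove each of its atoms intuitionistically.
\end{quote}
Consider the program $a \lor \lnot a$. Supposing $\lnot\lnot a$ we can prove
$a$, so $\set{a}$ is an answer set. With the program $a \lif a$ the same
supposition proves $a$ classically but not intuitionistically, and $\set{a}$ is
not an answer set.

The original proof translates an augmented program into a free program, then
into a general one, and finally into a disjunctive one. It applies Pearce's
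theorem there, and carries the conclusion back with four lemmas on
intuitionistic provability. A second route passes through the 3-valued logic
$\Gthree$, also called here-and-there. Answer sets are easily described in
$\Gthree$ \citep{Pea97,LPV01}, so the problem is to get from $\Gthree$ down to
intuitionistic logic. \citet{ONA05} do this with syntactic transformations that
eliminate atoms, and \citet{CDF26} do it with Kripke models and bisimulations.

We take the second route and reduce the descent to a single choice, that of a
maximal set of atoms which can be added to the premises without proving the
goal. Apart from this choice there are two routine inductions on formulas.
Nothing is assumed beyond elementary intuitionistic reasoning and its soundness
for the 3-valued truth tables.

Section~\ref{sect-back} fixes the definitions. Section~\ref{sect-char} states
the theorem and the steps of its proof, and follows them on an example.
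Section~\ref{sect-appl} records what else the argument gives, and
Section~\ref{sect-concl} relates it to earlier work. Complete proofs are in
Appendix~\ref{appendix-proofs}.

\section{Background}\label{sect-back}

The definitions and most of the notation are those of \citet{ONA04}.

\subsection{Propositional Logic}

Formulas are built from atoms and $\bot$ with $\land$, $\lor$ and $\lthen$. We
write $\lnot F$ for $F \lthen \bot$, $\top$ for $\bot \lthen \bot$, and
$G \lif F$ for $F \lthen G$; the connective $\liff$ is the usual abbreviation.
A \emph{theory} is a set of formulas and a \emph{signature} is a finite set of
atoms. For a set of atoms $S$ we put $\lnot S = \set{\lnot a \mid a \in S}$ and
$\lnot\lnot S = \set{\lnot\lnot a \mid a \in S}$. The empty conjunction is
$\top$.

\subsection{Logic Programs}

A \emph{logic program} $P$ is any finite theory, and $\sig_P$ is the set of its
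atoms. A formula is \emph{nested} if it is built from atoms, $\bot$ and $\top$
with $\land$, $\lor$ and $\lnot$, and it is \emph{basic} if only $\land$ and
$\lor$ are used. A program is \emph{augmented} (respectively \emph{basic}) if
it consists of clauses $H \lif B$ with $H$ and $B$ nested (respectively basic).

\subsection{Answer sets}

For a set of atoms $X$ and a basic formula $F$, we write $X \models F$ if $F$
is classically true when exactly the atoms of $X$ are true. The set $X$ is
\emph{closed} under a basic program if, for each of its clauses $H \lif B$,
$X \models B$ implies $X \models H$.

\begin{definition}[\citealp{LTT99}]
The \emph{reduct} $F^M$ of a nested formula $F$ relative to a set of atoms $M$
is the following basic formula. Atoms, $\bot$ and $\top$ are unchanged,
$(F \land G)^M = F^M \land G^M$, $(F \lor G)^M = F^M \lor G^M$, and
\[
(\lnot F)^M =
\begin{cases}
\bot & \text{if } M \models F^M,\\
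\top & \text{otherwise.}
\end{cases}
\]
For an augmented program $P$, let $P^M$ consist of the clauses $H^M \lif B^M$
with $H \lif B$ in $P$. The set $M$ is an \emph{answer set} of $P$ if $M$ is
closed under $P^M$ and no proper subset of $M$ is.
\end{definition}

\subsection{Intermediate Logics}

We write $T \vdash F$ if $(F_1 \land \dots \land F_n) \lthen F$ is an
intuitionistic theorem for some $F_1, \dots, F_n \in T$, and $T \vdash U$ if
$T \vdash F$ for all $F \in U$. The theory $T$ is \emph{consistent} if
$T \nvdash \bot$. The notation $T \Vdash U$ means that $T$ is consistent and
$T \vdash U$. The relations $\vdash_{\mathrm{Y}}$ and $\Vdash_{\mathrm{Y}}$ are
defined in the same way from the theorems of an intermediate logic
$\mathrm{Y}$.

An \emph{interpretation} $I$ of the logic $\Gthree$ gives each atom a value in
$\set{0,1,2}$. It extends to formulas by reading $\bot$ as $0$, $\land$ as
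minimum, $\lor$ as maximum, and
\[
I(F \lthen G) =
\begin{cases}
2 & \text{if } I(F) \leq I(G),\\
I(G) & \text{otherwise.}
\end{cases}
\]
Thus $I(\lnot F)$ is $2$ if $I(F) = 0$, and is $0$ otherwise. We say that $I$
\emph{models} a theory if all its formulas have value $2$. The intuitionistic
axioms always have value $2$ and modus ponens preserves this value. Hence we
have \emph{soundness}: if $I$ models $T$ and $T \vdash F$, then $I(F) = 2$. In
particular, a theory with a model is consistent.

\section{Characterization of Answer Sets}\label{sect-char}

Fix a signature $\sig$ and a set $M \subseteq \sig$, and let
$\setcomp{M} = \sig \setminus M$. From now on all formulas are over $\sig$.
The result to be proved is the following; the usual choice of signature is
$\sig = \sig_P$, but any larger one will do.

\begin{theorem}[\citealp{ONA04}]\label{main}
An augmented program $P$ has $M$ as an answer set if and only if
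$P \cup \lnot\setcomp{M} \cup \lnot\lnot M \Vdash M$.
\end{theorem}

We abbreviate the added premises and the goal as
\[
\Gamma = \lnot\setcomp{M} \cup \lnot\lnot M,
\qquad
m = \textstyle\bigwedge M.
\]
For $X \subseteq M$, let $I_X$ be the interpretation with value $2$ on $X$,
value $1$ on $M \setminus X$ and value $0$ on $\setcomp{M}$. Each $I_X$ models
$\Gamma$. The first lemma is a well-known restatement of the reduct in terms of
these interpretations \citep{LPV01}.

\begin{lemma}\label{reduct}
Let $P$ be an augmented program and $X \subseteq M$. Then $I_X$ models $P$ if
and only if both $X$ and $M$ are closed under $P^M$.
\end{lemma}

Next we represent the three truth values by the three formulas
\[
c_0 = \bot, \qquad c_1 = m, \qquad c_2 = \top.
\]
Because $\Gamma$ proves $\lnot\lnot m$, these formulas obey the truth tables of
$\Gthree$ in the presence of $\Gamma$. So if every atom is provably equivalent
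to its value, then so is every formula.

\begin{lemma}\label{values}
Let $X \subseteq M$, and let $T$ be a theory that proves $\Gamma \cup X$ and
proves $a \lthen m$ for every $a \in M \setminus X$. Then
$T \vdash F \liff c_{I_X(F)}$ for every formula $F$.
\end{lemma}

The key observation is that the implications $a \lthen m$ come for free.
Suppose that $P \cup \Gamma$ does not prove $m$, and add atoms of $M$ to it for
as long as $m$ remains unprovable. When we stop, each remaining atom of $M$
implies $m$, so Lemma~\ref{values} applies. A formula of $P$ cannot be
equivalent to $\bot$ or to $m$, since $m$ would then be provable. It must
therefore have value $2$, and we have found a model of $P$. This is the
substance of the next proposition, which puts no restriction on the syntax
of~$P$.

\begin{proposition}\label{unique}
Let $P$ be a logic program. Then $P \cup \Gamma \Vdash M$ if and only if $I_M$
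models $P$ and no $I_X$ with $X \subsetneq M$ models $P$.
\end{proposition}

For augmented programs, Lemma~\ref{reduct} turns the last condition into the
definition of an answer set, and Theorem~\ref{main} follows.

\begin{example}
Read forwards, the argument constructs a derivation of $m$ by working down
through the subsets of $M$. Let $\sig = \set{a,b,c}$ and $M = \set{a,b}$, so
that $m = a \land b$, and let $P$ be
\[
a \lor b \lif \lnot\lnot a, \qquad a \lif b, \qquad b \lif a \land \lnot c.
\]
Under $I_{\set{a}}$ the third clause has value $1$. The theory
$P \cup \Gamma \cup \set{a}$ proves $b \lthen m$, so by Lemma~\ref{values} it
proves that this clause is equivalent to $m$. Hence
$P \cup \Gamma \vdash a \lthen m$. In the same way, $I_{\set{b}}$ and the
second clause give $P \cup \Gamma \vdash b \lthen m$. These two implications
allow us to apply the lemma to $P \cup \Gamma$ with $X = \emptyset$. Under
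$I_\emptyset$ the first clause has value $1$, and so
$P \cup \Gamma \vdash m$.

If the third clause is deleted, $M$ is no longer an answer set. Accordingly
$I_{\set{a}}$ models the remaining program together with $\Gamma$, which shows
that $b$ is no longer provable.
\end{example}

\section{Applications and Consequences}\label{sect-appl}

The interpretation $I_X$ is the here-and-there interpretation
$\langle X, M \rangle$. The condition in Proposition~\ref{unique} thus says
that $M$ is an \emph{equilibrium model} of $P$ in the sense of \citet{Pea97}.
Moreover, the proof is unchanged in any stronger logic that is still sound for
the 3-valued tables.

\begin{corollary}\label{general}
Let $P$ be a logic program and let $\mathrm{Y}$ be an intermediate logic
contained in $\Gthree$. Then $M$ is an equilibrium model of $P$ if and only if
$P \cup \lnot\setcomp{M} \cup \lnot\lnot M \Vdash_{\mathrm{Y}} M$.
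\end{corollary}

Every intermediate logic other than classical logic is contained in $\Gthree$
\citep[see][]{CZ97}, so all of them give the same semantics. The agreement with
equilibrium models on arbitrary programs was conjectured by \citet{ONA04}. Both
facts are now known \citep{ONA02,ONA05,CDF26}. Here they need no separate
argument.

\section{Conclusions and Related work}\label{sect-concl}

Theorem~\ref{main} and Corollary~\ref{general} are not new; the contribution of
this note is the proof. Its two lemmas also have clear precedents.
Lemma~\ref{reduct} is essentially due to \citet{LPV01}, building on
\citet{Pea97}. Lemma~\ref{values} is a 3-valued form of the lemma of
\citet{Kal35}. A close variant appears in the completeness proof for
here-and-there of \citet{HLPV17}, where the middle value is represented by an
atom of $M \setminus X$. Theories that describe a single 3-valued
interpretation also occur in the arguments on strong equivalence of
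\citet{LPV01} and \citet{ONA04}. We have included proofs of both lemmas.

In a completeness proof, Kalm\'ar's lemma is followed by a case distinction
over all interpretations. That step needs the excluded middle, or Hosoi's axiom
$F \lor (F \lthen G) \lor \lnot G$ in the case of here-and-there, and neither
is available intuitionistically. What we add is that no such axiom is needed
when the goal is $m$: once $m$ itself serves as the middle value, the
maximality of $X$ supplies the hypotheses of the lemma. Maximal extensions that
omit a given formula are of course a standard device, familiar from
Lindenbaum's lemma and from the choice of a last world at which a formula fails
in a finite Kripke model. Here only a subset of $M$ has to be maximized.

This one step replaces the translations and the appeal to Pearce's theorem in
\citet{ONA04}, the elimination of atoms in \citet{ONA05}, and the Kripke
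semantics and bisimulations in \citet{CDF26}. The last of these papers develops
its tools in order to treat temporal programs, which we do not consider.

\appendix
\section{Appendix: Proofs}\label{appendix-proofs}

\subsection{Basic Results}

\begin{proof}[Proof of Lemma~\ref{reduct}]
We show by induction that, for every nested formula $F$,
\begin{equation}\label{levels}
I_X(F) = 2 \iff X \models F^M,
\qquad
I_X(F) \geq 1 \iff M \models F^M.
\end{equation}
For atoms, $\bot$ and $\top$ this is the definition of $I_X$. The cases of
$\land$ and $\lor$ hold because these are evaluated as minimum and maximum. For
$F = \lnot G$ use the second equivalence for $G$: if $M \models G^M$ then
$F^M = \bot$ and $I_X(F) = 0$, and otherwise $F^M = \top$ and $I_X(F) = 2$.

A clause $H \lif B$ has value $2$ exactly when $I_X(B) \leq I_X(H)$. By
\eqref{levels}, this says that $X \models B^M$ implies $X \models H^M$ and that
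$M \models B^M$ implies $M \models H^M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{values}]
We use induction on $F$; all equivalences are provable from $T$. An atom of $X$
is equivalent to $\top$, and an atom of $\setcomp{M}$ to $\bot$. An atom of
$M \setminus X$ implies $m$ by hypothesis and is a conjunct of $m$, so it is
equivalent to $m$. The case $F = \bot$ is trivial.

For the induction step it suffices to check that the formulas $c_i$ obey the
truth tables. If $i \leq j$ then $c_i$ implies $c_j$. This settles $\land$ and
$\lor$, and makes $c_i \lthen c_j$ equivalent to $\top$ for $i \leq j$. Next,
$c_2 \lthen c_j$ is equivalent to $c_j$. The only remaining entry is
$c_1 \lthen c_0$, that is, $\lnot m$. It is equivalent to $c_0 = \bot$, because
double negation commutes with conjunction and so
$\lnot\lnot M \vdash \lnot\lnot m$.
\end{proof}

\subsection{Proofs about the characterization of answer sets}

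\begin{proof}[Proof of Proposition~\ref{unique}]
Suppose that $I_M$ models $P$ and no $I_X$ with $X \subsetneq M$ does. Then
$P \cup \Gamma$ has a model, so it is consistent. Assume that it does not prove
$m$. As $M$ is finite, there is a maximal $X \subseteq M$ such that
\[
T = P \cup \Gamma \cup X \nvdash m.
\]
Clearly $X \neq M$. For $a \in M \setminus X$, maximality gives
$T \cup \set{a} \vdash m$, that is, $T \vdash a \lthen m$. By
Lemma~\ref{values}, $T \vdash c_{I_X(F)}$ for each $F \in P$. But $T$ proves
neither $m$ nor $\bot$, so $I_X(F) = 2$. Thus $I_X$ models $P$, a
contradiction. Hence $P \cup \Gamma \Vdash M$.

Conversely, suppose that $P \cup \Gamma \Vdash M$. If $I_X$ models $P$, then by
soundness it models $M$, so $X = M$. To see that $I_M$ does model $P$, apply
Lemma~\ref{values} with $X = M$ and $T = P \cup \Gamma$. For $F \in P$ we get
$T \vdash c_{I_M(F)}$, so $I_M(F) \neq 0$ by consistency. Since $I_M$ takes
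only the values $0$ and $2$, we have $I_M(F) = 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{reduct}, $M$ is closed under $P^M$ and no proper subset of $M$ is
if and only if $I_M$ models $P$ and no $I_X$ with $X \subsetneq M$ does. By
Proposition~\ref{unique}, this holds if and only if $P \cup \Gamma \Vdash M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{general}]
The proofs of Lemma~\ref{values} and Proposition~\ref{unique} use only
intuitionistic inferences, the deduction theorem and soundness. The first two
are available for $\vdash_{\mathrm{Y}}$ by its definition, and the third holds
because $\mathrm{Y} \subseteq \Gthree$.
\end{proof}

\end{document}
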